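# Boundary Layers in Weak Solutions of Hyperbolic Conservation Laws: Validity and Failure of the Boundary Layer Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniformly bounded viscous approximations of a system of conservation laws on a half-line. Joseph and LeFloch proved that their limit satisfies a boundary entropy inequality. We extend this inequality to one relative to every sufficiently thin steady layer, with a remainder that controls the boundary Young measure. It follows that the boundary layer equation holds whenever the limit has a trace whose distance from the boundary datum is at most a small multiple of the slowest characteristic speed. No bound on the total variation and no smallness of the solutions are needed. This range is optimal up to the constant. We construct strictly hyperbolic systems with a convex entropy whose layers are periodic in time and select a trace that no steady layer can reach. In one example the boundary is everywhere non-characteristic. In another the layers have arbitrarily small amplitude.

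## 1. Introduction

We consider the hyperbolic system

$$\partial_t u+\partial_x f(u)=0,\qquad u(x,t)\in\mathcal U\subset\mathbb R^N,\quad x>0,\ 0<t<T, \tag{1.1}$$

together with its viscous approximation

$$\partial_t u^\epsilon+\partial_x f(u^\epsilon)=\epsilon\,\partial_x\big(B(u^\epsilon)\partial_x u^\epsilon\big),\qquad u^\epsilon(0,t)=u_B^\epsilon(t). \tag{1.2}$$

The Dirichlet condition is generally lost as $\epsilon\to0$. A formal expansion predicts that $v^\epsilon(y,t)=u^\epsilon(\epsilon y,t)$ approaches a solution of the *boundary layer equation*

$$B(V)V'=f(V)-f(k),\qquad V(0)=u_B,\qquad V(+\infty)=k. \tag{1.3}$$

We call such a $V$ a *layer from $u_B$ to $k$*, and denote by $\mathcal E^{\rm layer}(u_B)$ the set of end states $k$. The trace $u_0$ of the limit should then satisfy

$$u_0(t)\in\mathcal E^{\rm layer}(u_B(t)). \tag{1.4}$$

Our aim is to find out when (1.4) is true for weak solutions. We make two assumptions.

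1. The set $\mathcal U$ is open and convex, $f$ and $B$ are smooth, and there is a smooth entropy pair $(U,F)$ with $\nabla^2U>0$ and $p\cdot\nabla^2U\,B\,p>0$ for $p\ne0$.
2. The $u^\epsilon$ are smooth and take values in a fixed compact set $K_0\subset\mathcal U$. Moreover $u_B^\epsilon\to u_B$ a.e. and $\epsilon\,TV_0^T(u_B^\epsilon)\to0$.

The initial data play no role. For $B=I$ and $u_B\in BV$, Joseph and LeFloch [13, Theorem 2.1] established under such an $L^\infty$ bound a Young measure form of the Dubois–LeFloch inequality [8]

$$F(u_0)-F(u_B)-\nabla U(u_B)\cdot\big(f(u_0)-f(u_B)\big)\le0. \tag{1.5}$$

For a system with one entropy, (1.5) is much weaker than (1.4), which is obtained in [13] only formally.

In Section 2 we show that $u_B$ may be replaced in (1.5) by the end state of any thin layer, and that the inequality then controls the distance from $v^\epsilon$ to this layer.

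In Section 3 we deduce (1.4), and the strong convergence of $v^\epsilon$, wherever the trace exists and

$$|u_0-u_B|\le c_0\,\lambda(u_0),\qquad \lambda(u):=\min_j|\lambda_j(u)|. \tag{1.6}$$

Here the $\lambda_j$ are the eigenvalues of $\nabla f$. Characteristic boundaries of constant multiplicity are treated as well.

In Section 4 we disprove (1.4) in general. It fails for a system with $\nabla f$ everywhere invertible. It also fails, for one fixed system, for arbitrarily small solutions satisfying (1.6) with $c_0=2$.

We close this introduction with a review of earlier work. For smooth limits, (1.4) was justified by Gisclon and Serre [9, 10], Grenier and Guès [11] and, for large spectrally stable layers, Grenier and Rousset [12]. Rousset [19] treats characteristic boundaries. For small total variation we refer to Ancona and Bianchini [1] ($B=I$) and to Bianchini and Spinolo [5] (boundary Riemann problems). Ancona, Marson and Spinolo [2] construct small BV solutions satisfying (1.4) up to a shock of speed zero. Meng and Vasseur [17] recently obtained the inviscid limit toward small BV solutions for the barotropic Navier–Stokes outflow problem. All these results require a smooth or small BV limit. Ours do not, but they require an invertible viscosity matrix.

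The proofs in Sections 2 and 3 use the relative entropy of Dafermos [6] and DiPerna [7]. Absorbing the gradient of a weak layer by a Hardy inequality is standard in the smooth theory [9, 11]. Comparison with steady profiles, followed by a maximality argument, is familiar for scalar laws with discontinuous flux [3]. Inequalities between states of a boundary set appear for isentropic gas dynamics in [14]. As for Section 4, large layers are known to be possibly unstable [20], and Hopf bifurcation of viscous shocks in the presence of a convex entropy is studied in [4]. We know of no earlier example violating (1.4) in the present setting.

## 2. Entropy Inequalities Relative to a Layer

Fix a compact convex neighborhood $K\subset\mathcal U$ of $K_0$. In Sections 2 and 3, the positive constants $c,C$ depend only on the system, $K_0$ and $K$.

After extracting a subsequence, let $\nu_{x,t}$ and $\mu_{y,t}$ be the Young measures of $u^\epsilon$ and $v^\epsilon$. As in [13], the weak-star traces

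$$\bar f(t)=\operatorname*{ess\,lim}_{x\to0+}\langle\nu_{x,t},f\rangle,\qquad \bar F(t)=\operatorname*{ess\,lim}_{x\to0+}\langle\nu_{x,t},F\rangle$$

exist in $L^\infty(0,T)$; see Step 2 below.

**Theorem 2.1.** *There are $\eta,c>0$ such that the following holds for almost every $t$. If $V$ is a layer from $u_B(t)$ to $k$, with values in $K$, and*

$$y\,|V(y)-k|\le\eta\qquad\text{for all }y>0, \tag{2.1}$$

*then*

$$F(k)+\nabla U(k)\cdot\big(\bar f(t)-f(k)\big)-\bar F(t)\ \ge\ c\int_0^\infty\big\langle\mu_{y,t},|\mathrm{id}-V(y)|^2\big\rangle\,\frac{dy}{y^2}. \tag{2.2}$$

A layer satisfying (2.1) will be called *thin*. The constant layer $V\equiv u_B(t)$ is thin. For it, (2.2) is the boundary entropy inequality of [13], with a remainder that quantifies the convergence of $\mu_{y,t}$ to $\delta_{u_B(t)}$ as $y\to0$. The theorem assumes nothing about the characteristic speeds, the strong convergence of $u^\epsilon$, or the existence of a strong trace.

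**Proof of Theorem 2.1.**

**Step 1: Entropy variables.** Set

$$z=\nabla U(u),\qquad \psi(z)=z\cdot f(u)-F(u),\qquad M(z)=B(u)\nabla^2U(u)^{-1}.$$

Then $\nabla\psi(z)=f(u)$, and $p\cdot Mp\ge m|p|^2$ on $\nabla U(K)$ for some $m>0$. We extend $\psi$ and $M$ from a neighborhood of $\nabla U(K)$ to smooth, compactly supported functions. Put $z_B=\nabla U(u_B)$, $z_B^\epsilon=\nabla U(u_B^\epsilon)$, and

$$z^\epsilon=\nabla U(v^\epsilon),\qquad q^\epsilon=\nabla\psi(z^\epsilon)-M(z^\epsilon)\partial_yz^\epsilon,\qquad D^\epsilon=\partial_yz^\epsilon\cdot M(z^\epsilon)\partial_yz^\epsilon .$$

Equation (1.2) gives

$$\epsilon\,\partial_tv^\epsilon+\partial_yq^\epsilon=0,\qquad \epsilon\,\partial_tU(v^\epsilon)+\partial_y\big(z^\epsilon\cdot q^\epsilon-\psi(z^\epsilon)\big)=-D^\epsilon. \tag{2.3}$$

**Step 2: Flux and dissipation in the layer.** We claim that, for every $Y>0$ and every $0\le\theta\in C^1_c(0,T)$,

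$$q^\epsilon\rightharpoonup\bar f\quad\text{weakly in }L^2\big((0,Y)\times\operatorname{supp}\theta\big), \tag{2.4}$$

$$\limsup_{\epsilon\to0}\int\!\!\int_0^Y\theta D^\epsilon\,dy\,dt\le\int\theta\,\big(z_B\cdot\bar f-\psi(z_B)-\bar F\big)\,dt. \tag{2.5}$$

The first equation in (2.3) yields

$$q^\epsilon(0,t)=\int_0^1q^\epsilon\,dy+\epsilon\,\partial_t\int_0^1(1-y)v^\epsilon\,dy .$$

Since $\epsilon\,TV(u_B^\epsilon)\to0$, it follows that

$$b^\epsilon:=\int\theta\,z_B^\epsilon\cdot q^\epsilon(0,t)\,dt=\int\!\!\int_0^1\theta\,z_B^\epsilon\cdot q^\epsilon\,dy\,dt+o(1). \tag{2.6}$$

Let $\chi(x)$ be a smooth cutoff equal to $1$ near $x=0$, and set $\mathcal D^\epsilon=\iint\theta\,\chi(\epsilon y)^2D^\epsilon\,dy\,dt$. The second equation in (2.3) gives

$$\mathcal D^\epsilon=b^\epsilon-\int\theta\,\psi(z_B^\epsilon)\,dt+\iint\Big(\theta'\chi^2U(u^\epsilon)+\theta(\chi^2)'\big(F(u^\epsilon)-\epsilon\nabla U(u^\epsilon)\cdot B\,\partial_xu^\epsilon\big)\Big)dx\,dt. \tag{2.7}$$

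By (2.6), the right side is $O(1+\sqrt{\mathcal D^\epsilon})$, so $\mathcal D^\epsilon$ is bounded. Hence $\epsilon\,\partial_xu^\epsilon\to0$ locally in $L^2$, and

$$\partial_t\langle\nu,\mathrm{id}\rangle+\partial_x\langle\nu,f\rangle=0,\qquad\partial_t\langle\nu,U\rangle+\partial_x\langle\nu,F\rangle\le0.$$

Thus $\int\theta\langle\nu,f\rangle dt$ is Lipschitz in $x$, and $\int\theta\langle\nu,F\rangle dt$ is the sum of a Lipschitz and a monotone function. This gives the traces $\bar f$ and $\bar F$.

The $q^\epsilon$ are locally bounded in $L^2$. By (2.3), any weak limit $q_*$ depends on $t$ only, and $\int\theta q^\epsilon(0,t)dt\to\int\theta q_*dt$. Testing (1.2) with $\theta\chi$, we find

$$\int\theta q_*\,dt=-\iint\big(\theta'\chi\langle\nu,\mathrm{id}\rangle+\theta\chi'\langle\nu,f\rangle\big)\,dx\,dt .$$

Replacing $\chi(x)$ by $\chi(x/\delta)$ and letting $\delta\to0$ gives $q_*=\bar f$, which is (2.4). Now (2.6) shows that $b^\epsilon\to\int\theta z_B\cdot\bar f\,dt$. Letting $\epsilon\to0$ and then $\delta\to0$ in (2.7) proves (2.5).

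**Step 3: Comparison with a thin layer.** Let $V$ satisfy (2.1) with $\eta\le1$, and put $Z=\nabla U(V)$, $\hat k=\nabla U(k)$. Then

$$M(Z)Z'=\nabla\psi(Z)-\nabla\psi(\hat k),\qquad |Z-\hat k|+|Z'|\le C|V-k|.$$

Let $z(y)$ be any smooth path in $\nabla U(K)$. Define $q$ and $D$ from $z$ as in Step 1, and set $w=z-Z$. Introduce the second differences

$$\Delta_0=\psi(Z+w)-\psi(Z)-\psi(\hat k+w)+\psi(\hat k),$$
$$\Delta_1=\nabla\psi(Z+w)-\nabla\psi(Z)-\nabla\psi(\hat k+w)+\nabla\psi(\hat k).$$

Both are bounded by $C|V-k||w|$, and the equation for $Z$ gives

$$\Delta_0'-w'\cdot\Delta_1=Z'\cdot\big(\nabla\psi(z)-\nabla\psi(Z)\big)+w'\cdot M(Z)Z'.$$

Therefore

$$\begin{aligned}D+Z'\cdot\big(q-\nabla\psi(Z)\big)&=w'\cdot M(z)w'+w'\cdot\big(M(z)-M(Z)\big)Z'-w'\cdot\Delta_1+\Delta_0'\\&\ge m|w'|^2-C|V-k||w||w'|+\Delta_0'.\end{aligned}$$

We integrate over $(0,Y)$ and use Hardy's inequality $\int_0^Y|w-w(0)|^2y^{-2}dy\le4\int_0^Y|w'|^2dy$. Since $\|V-k\|_{L^2}\le C$, the middle term contributes at most $2C\eta\|w'\|_{L^2}^2+C|w(0)|\,\|w'\|_{L^2}$. For small $\eta$ we obtain

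$$\int_0^Y\Big(D+Z'\cdot\big(q-\nabla\psi(Z)\big)\Big)dy\ge\frac m8\int_0^Y\frac{|w-w(0)|^2}{y^2}\,dy-C|w(0)|-\frac CY. \tag{2.8}$$

**Step 4: Passage to the limit.** Let $V(\cdot,t)$ be a measurable family of thin layers starting from $u_B(t)$. Apply (2.8) to $z^\epsilon(\cdot,t)$, discard the part $y<1/Y$ of the integral on the right, and integrate against $\theta$. Here $w(0)=z_B^\epsilon-z_B\to0$ a.e. Moreover

$$\int_0^YZ'\cdot\big(\bar f-\nabla\psi(Z)\big)dy=(Z(Y)-z_B)\cdot\bar f-\psi(Z(Y))+\psi(z_B).$$

Let $\epsilon\to0$, using (2.4) and (2.5), and then let $Y\to\infty$. This gives

$$\int\theta\,\big(\hat k\cdot\bar f-\psi(\hat k)-\bar F\big)\,dt\ge c\int\theta\int_0^\infty\langle\mu_{y,t},|\mathrm{id}-V|^2\rangle\,\frac{dy}{y^2}\,dt .$$

Since $\theta\ge0$ is arbitrary, this family satisfies (2.2) for almost every $t$.

Finally, the pairs $(t,V)$ for which $V$ is a thin layer from $u_B(t)$ violating (2.2) form a Borel subset of $(0,T)\times C([0,\infty];K)$. By the Jankov–von Neumann theorem [15, Theorem 18.1], its projection $\mathcal T$ on $(0,T)$ is Lebesgue measurable and admits a measurable selection $t\mapsto V(\cdot,t)$. Extend the selection by $V\equiv u_B(t)$ for $t\notin\mathcal T$. The preceding paragraph shows that $\mathcal T$ is a null set. $\square$

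## 3. Admissible Boundary Values

We say that the limit *has the trace $u_0\in K$ at time $t$* if

$$\bar f(t)=f(u_0),\qquad\bar F(t)=F(u_0). \tag{3.1}$$

This holds for almost every $t$ if $u^\epsilon$ converges a.e. to a function with an $L^1$ trace at $x=0$, for instance a BV function of any size. Strong traces of bounded solutions to genuinely nonlinear $2\times2$ systems are studied by Talamini [21].

### 3.1. Non-characteristic traces

**Theorem 3.1.** *There are $c_0,c>0$ such that the following holds for almost every $t$. Suppose that $u_0\in K$ satisfies $f(u_0)=\bar f(t)$ and $|u_0-u_B(t)|\le c_0\lambda(u_0)$. Then there is a layer $V$ from $u_B(t)$ to a state $k$ such that*

$$c\,\lambda(u_0)\,|k-u_0|^2+c\int_0^\infty\langle\mu_{y,t},|\mathrm{id}-V(y)|^2\rangle\,\frac{dy}{y^2}\le F(u_0)-\bar F(t). \tag{3.2}$$

*In particular, if $u_0$ is the trace at time $t$, then*

$$u_0\in\mathcal E^{\rm layer}(u_B(t))\qquad\text{and}\qquad\mu_{y,t}=\delta_{V(y)}\ \text{ for a.e. }y.$$

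On the set of such times, $v^\epsilon$ therefore converges strongly to a solution of (1.3). Only the jump $u_0-u_B$ is required to be small. The functions $u^\epsilon$ may oscillate with large amplitude and may cross sonic states.

**Proof of Theorem 3.1.** Write $\lambda=\lambda(u_0)$. If $\lambda=0$, then $u_0=u_B$ and we take the constant layer. Assume $\lambda>0$, and set

$$z_0=\nabla U(u_0),\qquad A=\nabla^2\psi(z_0),\qquad L=M(z_0)^{-1}A .$$

Since $\nabla f=A\nabla^2U$ with $A$ symmetric, we have $|Ap|\ge c\lambda|p|$. Each estimate below must be uniform as $\lambda\to0$.

**Step 1: A uniform dichotomy.** Let $\tau$ be real and $(i\tau-L)p=b$. Multiply by $M(z_0)$, take the Hermitian product with $p$, and keep the imaginary part. This gives $|\tau||p|\le C|b|$, and hence $|Ap|\le C|b|$. So $R(\tau)=(i\tau-L)^{-1}$ exists and

$$|R(\tau)|\le C/(|\tau|+\lambda). \tag{3.3}$$

Let $P^s,P^u$ be the spectral projections of $L$ on its stable and unstable subspaces $E^s,E^u$. Set $G(y)=e^{yL}P^s$ for $y\ge0$ and $G(y)=-e^{yL}P^u$ for $y<0$. We claim that

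$$|G(y)|\le Ce^{-2\gamma|y|},\qquad\gamma=c\lambda. \tag{3.4}$$

The bound (3.3) persists for $L+sI$ with $|s|\le2\gamma$, so it suffices to deduce $|G|\le C$ from (3.3). For $y\ne0$,

$$2\pi G(y)=\int_0^\infty\Big(\cos(\tau y)\big(R(\tau)+R(-\tau)\big)+i\sin(\tau y)\big(R(\tau)-R(-\tau)\big)\Big)d\tau .$$

The real and imaginary parts of the entries of $\tau R(\tau)$ are bounded rational functions of degree at most $2N$. Their total variation is therefore at most $C$, as in the proof of the Kreiss matrix theorem in [16]. This bounds the sine term, because the primitive of $\sin(\tau y)/\tau$ is uniformly bounded. It also bounds the cosine term, because

$$R(\tau)+R(-\tau)=2\,(\tau R)'(\tau)\,\big(I+2i\tau R(-\tau)\big).$$

This proves (3.4).

Next let $e\in E^u$ and $p(y)=e^{yL}e$. Then

$$(p\cdot Ap)'=2p'\cdot M(z_0)p'\ge c\lambda|p||p'|.$$

Integration over $(-\infty,0)$ gives

$$e\cdot Ae\ge c\lambda|e|^2,\qquad e\in E^u. \tag{3.5}$$

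**Step 2: A thin layer ending on $z_0+E^u$.** We seek $\hat k=z_0+e$ with $e\in E^u$, and $Z=\hat k+X$. The layer equation reads $X'=LX+\mathcal N(e,X)$, where

$$\mathcal N(e,X)=M(\hat k+X)^{-1}\big(\nabla\psi(\hat k+X)-\nabla\psi(\hat k)\big)-LX .$$

Here $\mathcal N(e,0)=0$, $D_X\mathcal N=O(|e|+|X|)$ and $D_e\mathcal N=O(|X|)$. With $d=z_B-z_0$, consider the system

$$\begin{aligned}e&=P^ud-\int_0^\infty G(-y')\,\mathcal N(e,X(y'))\,dy',\\ X(y)&=G(y)d+\int_0^\infty G(y-y')\,\mathcal N(e,X(y'))\,dy'.\end{aligned} \tag{3.6}$$

Use the norm $|e|+\sup_{y\ge0}e^{\gamma y}|X(y)|$. By (3.4), the right side has Lipschitz constant $C\rho/\lambda$ on the ball of radius $\rho$, and its value at the origin has norm at most $C|d|$. For $\rho=2C|d|$ and $c_0$ small, it is a contraction of this ball.

The fixed point satisfies $e+X(0)=d$, so it defines a layer $V$ from $u_B$ to $k=(\nabla U)^{-1}(\hat k)$. For small $c_0$ this layer lies in $K$ and is thin, since $y|V-k|\le C\rho/\gamma\le Cc_0$.

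**Step 3: Conclusion.** Put $\Psi(z)=\psi(z)-\psi(z_0)-\nabla\psi(z_0)\cdot(z-z_0)$. Since $\bar f=f(u_0)$, the left side of (2.2) equals

$$F(u_0)-\bar F-\Psi(\hat k).$$

By (3.5), and because $|e|\le Cc_0\lambda$,

$$\Psi(\hat k)\ge\tfrac12\,e\cdot Ae-C|e|^3\ge c\lambda|e|^2 .$$

Theorem 2.1 now gives (3.2). $\square$

### 3.2. Characteristic boundaries of constant multiplicity

The next result covers, for instance, gas dynamics with the energy equation in Lagrangian coordinates, with a viscosity matrix as in Section 1.

**Theorem 3.2.** *Suppose that $\nabla f$ has constant rank. There is $\delta_0>0$ such that the following holds for almost every $t$. If the limit has a trace $u_0$ with $|u_0-u_B(t)|\le\delta_0$, then there is a layer $V$ from $u_B(t)$ to a state $k$ with*

$$f(k)=f(u_0),\qquad F(k)=F(u_0),\qquad\mu_{y,t}=\delta_{V(y)}\ \text{ for a.e. }y .$$

**Proof of Theorem 3.2.** Step 1 above still gives $|R(\tau)|\le C/|\tau|$. Thus the only possible imaginary eigenvalue of $L$ is $0$, and it is semisimple, with eigenspace $E^c=\ker A$ of constant dimension. The spectral projections and the spectral gap are therefore uniform for $u_0\in K$. In particular $e\cdot Ae\ge c|e|^2$ on $E^u$.

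By the constant rank theorem, the set $\{\nabla\psi=\nabla\psi(z_0)\}$ is locally a manifold. We parametrize it by $\Gamma(e^c)=z_0+e^c+O(|e^c|^2)$, $e^c\in E^c$.

Repeat Step 2 with $e=e^c+e^u$ and $\hat k=\Gamma(e^c)+e^u$. Replace $P^u$ by $P^c+P^u$, in $G$ as well, and replace $d$ by $z_B-\hat k+e$. Now $|G(y)|\le Ce^{-2\gamma y}$ for $y\ge0$ and $|G(y)|\le C$ for $y<0$, with a fixed $\gamma>0$. These bounds suffice for the contraction, and we obtain a thin layer if $\delta_0$ is small.

The function $\Psi$ vanishes together with its gradient at $\Gamma(e^c)$, so $\Psi(\hat k)\ge c|e^u|^2$. Theorem 2.1 forces $e^u=0$ and $\mu_{y,t}=\delta_{V(y)}$. Hence $\nabla\Psi(\hat k)=0$ and $\Psi(\hat k)=0$, which are the two stated equalities. $\square$

## 4. Examples with Time-Periodic Layers

In this section $B=I$. We call $(u_B,u_0)$ an *anomalous pair* if $\nabla f(u_0)$ is invertible and the following two properties hold.

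1. The equation $\partial_sv+\partial_yf(v)=\partial_y^2v$ has a smooth solution on $y\ge0$, periodic and not constant in $s$, with $v(0,s)=u_B$ and $(v,\partial_yv)\to(u_0,0)$ exponentially as $y\to\infty$.
2. The solution of $V'=f(V)-f(u_0)$, $V(0)=u_B$, leaves every compact subset of $\mathcal U$.

**Theorem 4.1.** *For $N=30$ there exist two strictly hyperbolic systems, each with a smooth flux and a strictly convex entropy, having the following properties.*

*1) For the first, $\nabla f$ is invertible throughout $\mathcal U$, and there is an anomalous pair.*

*2) For the second, a genuinely nonlinear eigenvalue vanishes at a state $u_*$, and there are anomalous pairs $(u_B^n,u_0^n)$, with solutions $v^n$, such that*

$$\sup|v^n-u_*|\to0,\qquad|u_0^n-u_B^n|\le2\lambda(u_0^n).$$

For an anomalous pair, $u^\epsilon(x,t)=v(x/\epsilon,t/\epsilon)$ solves (1.2) with the constant datum $u_B$. It is uniformly bounded in $L^\infty$ and in total variation, and it converges to the constant $u_0$. Yet no layer joins $u_B$ to any state $k$ with $f(k)=f(u_0)$. So (1.4) fails, even if jumps of speed zero are allowed.

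The measure $\mu_{y,t}$ is the distribution of $v(y,\cdot)$, and it is not a Dirac mass. Hence the conclusion on $\mu$ in [13, Corollary 2.2] requires more than a uniform bound on the total variation. Part 2) shows that the right side of (1.6) cannot be replaced by a small constant, nor by $2\lambda(u_0)$.

In both examples a steady profile amplifies the waves that cross it. A very small nonlinearity, acting over a long distance, sends these waves back. We construct this "mirror" first.

### 4.1. A nonlinear mirror

Let $J=\{\pm1,\dots,\pm14\}$, and let $\Lambda=\operatorname{diag}(1/j)$ act on $\mathbb R^J$. Fix a diagonal matrix $w>0$ and real numbers $\sigma_j\ne0$ such that

$$\sum_{j\in J}w_j\sigma_j^2/j>0. \tag{4.1}$$

This says that the right-moving waves carry more entropy flux than the left-moving ones. Put

$$P_\pm(Y)=\sum_{\pm j>0}w_j\sigma_j^2\,e^{-2j^3Y}/|j| ,$$

and choose $0<\ell\le10^{-4}$ with $P_-<P_+$ on $[0,2\ell]$. Let $m_-$ be smooth and nonincreasing, equal to $1$ for $Y\le\ell$ and to $0$ for $Y\ge2\ell$. Define

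$$m_+(Y)^2=1+\int_0^Y2m_-m_-'\,\frac{P_-}{P_+}\,dY',\qquad n_-=1,\qquad n_+=\frac{m_-P_-}{m_+P_+}.$$

Then $m_+$ is positive and nonincreasing, and $m_\pm'=n_\pm m_-'$. Given phases $\alpha\in\mathbb R^{14}$, set, with $\pm$ the sign of $j$,

$$A_j=m_\pm\,\sigma_je^{i\alpha_{|j|}}e^{-j^3Y},\qquad W_j=j^{-1}n_\pm\,\sigma_je^{i\alpha_{|j|}}e^{-j^3Y}.$$

These functions satisfy $|A_j|\le2|\sigma_j|$ for $Y\ge0$, and

$$A_j'+j^3A_j=j\,m_-'W_j,\qquad\sum_jw_jW_j\overline{A_j}=0. \tag{4.2}$$

To any $\mathbb C^J$-valued function $C(Y)$ we associate

$$[C](Y,\varphi_1,\varphi_2)=\Big(\operatorname{Re}\big(C_j(Y)e^{i(\varphi_1-j\varphi_2)}\big)\Big)_{j\in J},\qquad\varphi\in\mathbb T^2 .$$

We write $\partial_1,\partial_2$ for the angular derivatives, so that $\partial_1[C]+\Lambda\partial_2[C]=0$. Given a small frequency $\omega>0$, we also regard $[C]$ as a function of $(y,s)$ through

$$(Y,\varphi_1,\varphi_2)=(\omega^2y,\ \omega s,\ \omega y).$$

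Consider the forced linear equation

$$\partial_s\zeta+\partial_y(\Lambda\zeta+r)=\partial_y^2\zeta,\qquad r=\omega\,m_-'\big[(-iW_j/j)_j\big]. \tag{4.3}$$

For $r=0$, its $j$-th component has the solutions $e^{i\omega s+\beta y}$ with $\beta^2-\beta/j-i\omega=0$. The *slow* root is $\beta_j=-ij\omega+\omega^2\tilde\beta_j$, where $\tilde\beta_j\to-j^3$. The *fast* root is $\hat\beta_j=1/j-\beta_j$.

A function $\zeta=[A^\omega]$ solves (4.3) exactly when

$$(\omega^2\partial_Y-ij\omega-\hat\beta_j)(\partial_Y-\tilde\beta_j)A_j^\omega=(\omega\partial_Y-ij)(-i\,m_-'W_j/j).$$

Let $A^\sharp$ be the solution that decays at both ends of the real line. It is obtained by two convolutions. The kernel inverting the first factor is an approximate identity times $-j$. The kernel inverting the second converges in $L^1$. By (4.2), as $\omega\to0$,

$$A_j^\sharp\to A_j\quad(j<0),\qquad A_j^\sharp\to A_j-A_j(0)e^{-j^3Y}\quad(j>0), \tag{4.4}$$

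uniformly on $\mathbb R$ with all derivatives.

Set $I=[\ell/2,3\ell]$ and $\mathcal M=I\times\mathbb T^2$.

**Lemma 4.2.** *For almost every $\alpha$, the map $[A]$ is one-to-one and nowhere zero on $[0,\infty)\times\mathbb T^2$, and the six vectors*

$$\partial_1[A],\quad\partial_2[A],\quad\partial_Y[A],\quad\Lambda\partial_1[A],\quad\Lambda\partial_Y[A],\quad[W] \tag{4.5}$$

*are linearly independent at every point of $\mathcal M$.*

**Proof of Lemma 4.2.** Let $d_j$ be smooth complex functions on an $n$-dimensional manifold. Suppose that at each point at least $n+1$ of them, with distinct values of $|j|$, are nonzero. Then for almost every $\alpha$ the functions $\operatorname{Re}(e^{i\alpha_{|j|}}d_j)$ have no common zero. Indeed, a common zero determines $n+1$ of the phases, modulo $\pi$, as locally smooth functions of the point, and this confines $\alpha$ to a null set. We apply this remark three times.

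First, $A_j\ne0$ for the fourteen indices $j>0$, and $n=3$. So $[A]$ does not vanish.

Second, consider pairs of distinct points, so that $n=6$. If their $Y$ coordinates differ, all the moduli $|A_j|$, $j>0$, differ, because they are strictly decreasing. If the $Y$ coordinates agree, the factors $e^{i(\varphi_1-j\varphi_2)}$ cannot agree for two consecutive values of $j$. In either case at least seven differences are nonzero. So $[A]$ is one-to-one.

Third, take a combination of (4.5) with coefficients $(t_1,\dots,t_6)\in S^5$, so that $n=8$. For $j>0$, its $j$-th component is $\operatorname{Re}\big(p(j)A_je^{i(\varphi_1-j\varphi_2)}\big)/j$, where

$$p(j)=i(t_1j-t_2j^2+t_4)+(t_3j+t_5)\Big(\frac{m_+'}{m_+}-j^3\Big)+t_6\frac{n_+}{m_+}.$$

If $(t_1,\dots,t_5)\ne0$, then $p$ is a nonzero polynomial of degree at most four, so at least ten of the $p(j)$ are nonzero. Otherwise we use the fourteen nonzero functions $W_j$, $j<0$. $\square$

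Fix such an $\alpha$. The next lemma realizes the forcing $r$ as a small change of the flux that is compatible with an entropy. Its linear algebra is modeled on Nash's use of free embeddings [18].

**Lemma 4.3.** *Every sufficiently small $d>0$ has the following property. Let $\zeta^\omega=[A^\omega]$ solve (4.3) on a $y$-interval contained in $[0,\infty)$ and containing $\omega^{-2}I$. Suppose that $|A^\omega-A|\le d$ there, and that $A^\omega\to A$ in $C^\infty(I)$. Then for small $\omega$ there are smooth functions $\Phi^\omega,\psi^\omega$ on $\mathbb R^J$ and $z^\omega(y,s)$, with $z^\omega-w\zeta^\omega\to0$, such that*

$$\zeta^\omega=w^{-1}z^\omega+\nabla\Phi^\omega(z^\omega),\qquad\Lambda\zeta^\omega+r=\Lambda w^{-1}z^\omega+\nabla\psi^\omega(z^\omega). \tag{4.6}$$

*The functions $\Phi^\omega,\psi^\omega$ tend to $0$ in $C^\infty$. They are supported in a fixed small neighborhood of $w[A](\mathcal M)$ that stays away from the origin. When $\omega^2y\notin I$, we have $z^\omega=w\zeta^\omega$, and both functions vanish near this point.*

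**Proof of Lemma 4.3.** We work on $\mathcal M$. Write $\zeta=\zeta^\omega$, $q=\Lambda\zeta+r$ and $\langle a,b\rangle=a\cdot wb$, and let a bar denote the mean in $\varphi_2$. We have

$$\partial_1\zeta+\partial_2q=\partial_2r=-\omega\,m_-'[W],\qquad\text{hence}\qquad\overline{\langle r,\partial_2\zeta\rangle}=\omega\,m_-'\,\overline{\langle[W],\zeta\rangle}. \tag{4.7}$$

By (4.2), $\overline{\langle[W],\zeta\rangle}\to0$ in $C^\infty$. Define $g$ by

$$\partial_2g=\overline{\langle r,\partial_2\zeta\rangle}-\langle r,\partial_2\zeta\rangle,\qquad\bar g=0.$$

Let $\chi_1(Y)$ equal $1$ on $[\ell,2\ell]$ and be supported in a compact interval $I'$ interior to $I$.

The vectors $\partial_1\zeta,\partial_2\zeta,\partial_Y\zeta,\partial_1q,\partial_Yq,[W]$ converge in $C^\infty$ to (4.5). So we may define $e$ as the solution of least norm of the six linear equations

$$\begin{aligned}\langle e,\partial_i\zeta\rangle&=0&&(i=1,2,Y),\\ \langle e,\partial_iq\rangle&=\langle r,\partial_i\zeta\rangle+\partial_ig&&(i=1,Y),\\ \langle e,[W]\rangle&=-\chi_1\overline{\langle[W],\zeta\rangle}.\end{aligned}$$

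Then $e$, $g$ and $r$ are supported in $I'\times\mathbb T^2$ and tend to $0$ in $C^\infty$. By (4.7), the equation in the second line also holds for $i=2$. Thus

$$\langle e,d\zeta\rangle=0,\qquad\langle e,dq\rangle-\langle r,d\zeta\rangle=dg .$$

Set $z^\omega=w(\zeta+e)$. Conditions (4.6) prescribe $\nabla\Phi^\omega=-e$ and $\nabla\psi^\omega=r-\Lambda e$ along $z^\omega$. These prescriptions are compatible, since

$$-e\cdot dz^\omega=d\big(-\tfrac12\langle e,e\rangle\big),\qquad(r-\Lambda e)\cdot dz^\omega=d\big(\langle r,e\rangle-\tfrac12\langle\Lambda e,e\rangle-g\big).$$

Each identity has the form $G\cdot dz^\omega=dh$, with $G$ and $h$ supported in $I'\times\mathbb T^2$ and tending to $0$ in $C^\infty$.

The maps $z^\omega$ converge to the embedding $w[A]$ of $\mathcal M$, so they have tubular neighborhoods of a fixed radius. For $p\in\mathcal M$ and $n$ normal at $z^\omega(p)$, assign to the point $z^\omega(p)+n$ the value

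$$\chi_2(n)\big(h(p)+G(p)\cdot n\big),$$

where $\chi_2$ is a fixed radial cutoff equal to $1$ near $0$. Extension by zero gives $\Phi^\omega$ and $\psi^\omega$.

Finally, $[A]\to0$ as $Y\to\infty$. By Lemma 4.2, the set $[A](I'\times\mathbb T^2)$ is therefore at positive distance from the origin and from $[A](\{Y\ge0,\ Y\notin I\})$. Taking $d$ and the support of $\chi_2$ small proves the statements on supports. $\square$

We always take $2d<\min_\varphi|[A](0,\varphi)|$.

### 4.2. Construction of the flux

Write $u=(\xi,\vartheta,\zeta)\in\mathbb R\times\mathbb R\times\mathbb R^J$. Both examples start from a triangular system with

$$f(u)=\big(g(\xi),\ 2\vartheta,\ H(\xi)\zeta\big),\qquad U(u)=\tfrac12\big(\xi^2+\vartheta^2+\zeta\cdot P(\xi)\zeta\big). \tag{4.8}$$

We describe it by Godunov's potentials $\Phi=z\cdot u-U$ and $\psi=z\cdot f-F$, which are functions of $z=\nabla U(u)$ and satisfy $u=\nabla\Phi$, $f=\nabla\psi$. Any small, compactly supported perturbation of $(\Phi,\psi)$ defines a nearby system on the same domain. This system has the strictly convex entropy $z\cdot\nabla\Phi-\Phi$, with flux $z\cdot\nabla\psi-\psi$.

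In each example we will produce a strictly decreasing profile with $\xi'=g(\xi)-g(\xi_\infty)$, and a decaying periodic solution of

$$\partial_s\zeta+\partial_y\big(H(\xi(y))\zeta+r\big)=\partial_y^2\zeta \tag{4.9}$$

that vanishes at the boundary. Where $r=0$, the function $\zeta=\operatorname{Re}(a(y)e^{i\omega s})$ solves (4.9) if

$$a'=Ha-Q,\qquad Q'=-i\omega a. \tag{4.10}$$

At $\omega=0$ the flux $Q$ is constant. Where $H=\Lambda$, it equals $\Lambda a$ on slow modes and $0$ on fast modes.

Suppose that $H=\Lambda$ and $P=w$ for $\xi\le\xi(y_0)$, and that Lemma 4.3 applies for $y\ge y_0$. We then modify the system in two steps.

**Step A: Insertion of the mirror.** Let $\chi(z_\xi)$ be a fixed cutoff equal to $1$ near $\xi_\infty$, whose support avoids the values of $z_\xi$ taken by $v=(\xi(y),0,\zeta)$ for $y\le y_0$. Let $\chi_0(z_\vartheta)$ be a cutoff equal to $1$ near $0$. Add

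$$\chi(z_\xi)\chi_0(z_\vartheta)\,\Phi^\omega(z_\zeta)\qquad\text{and}\qquad\chi(z_\xi)\chi_0(z_\vartheta)\,\psi^\omega(z_\zeta)$$

to the potentials. For small $\omega$, the cutoffs equal $1$ near the solution when $\omega^2y\in I$. Elsewhere the added terms vanish near the solution. By (4.6), the new flux along $v$ is $(g(\xi),0,H\zeta+r)$. So $v$ solves the new viscous system exactly. On the plane $\zeta=0$ we still have $z=u$ and $f=(g(\xi),2\vartheta,0)$.

**Step B: Removal of the steady layer.** By the choice of $d$, $\zeta(y_0,s)$ never vanishes. Hence the point $u^\circ=(\xi(y_0),0,0)$ lies outside the closure of the range of $v$, in either set of variables. Add $z_\vartheta\Omega(z)$ to $\psi$, where $\Omega\ge0$ is small, even in $z_\zeta$, supported close to $u^\circ$, and positive at $u^\circ$. This does not affect $v$.

Let $u_B$ be the boundary value of $v$, and let $u_0=(\xi_\infty,0,0)$. The plane $\zeta=0$ is invariant for $V'=f(V)-f(u_0)$. On this plane $\partial f_\vartheta/\partial\vartheta\ge1$, and $f_\vartheta=\Omega$ where $\vartheta=0$. Along the orbit of $u_B$ we therefore have

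$$\vartheta\ge0,\qquad\vartheta'\ge\vartheta+\Omega(\xi,0,0).$$

If $\vartheta$ vanished identically, the orbit would follow the profile $\xi(y)$ through $u^\circ$, which is impossible. So $\vartheta$ becomes positive, and then grows at least exponentially for as long as the orbit exists. The orbit thus leaves every compact set.

### 4.3. A non-characteristic system

**Proof of Theorem 4.1, part 1).** Take $\kappa=1/20$, $g(\xi)=-\kappa\xi$, and $\xi(y)=e^{-\kappa y}$. Let $T(\xi)$ act on each pair $(\zeta_j,\zeta_{-j})$, $j>0$, by

$$\begin{pmatrix}\cosh\tau&\sinh\tau\\ \sinh\tau&\cosh\tau\end{pmatrix}.$$

Here $\tau(\xi)\in[0,\tau_0]$ is smooth, equal to $\tau_0$ for $\xi\ge\xi(R)$ and to $0$ for $\xi\le\xi(R+\delta)$. We fix $\tau_0$ with $\tanh^2\tau_0>19/21$, then take $\delta$ small and $R$ large. With $E=\operatorname{diag}(\operatorname{sgn}j)$, set

$$H=T\Lambda T^{-1},\qquad P=E(H+\kappa)=T^{-1}E(\Lambda+\kappa)T^{-1}.$$

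The matrix $P$ is symmetric and positive definite. With $D=\partial_t-\kappa\partial_x$, the inviscid equations give $D\xi=0$ and $D\zeta+\partial_x(EP\zeta)=0$. Hence

$$D(\zeta\cdot P\zeta)+\partial_x(P\zeta\cdot EP\zeta)=0 .$$

So $U$ in (4.8) is an entropy. It is uniformly convex on a slab $\mathcal U=\{|\zeta|<\sigma_0\}$. The eigenvalues of $\nabla f$ are the distinct nonzero constants $-\kappa$, $2$ and $1/j$. Near $\xi=0$ we have $H=\Lambda$ and $P=w$, with $w_j=|1/j+\kappa|$.

We first compute the reflection at the boundary for $\omega=0$. Fix $j>0$, and let $p$ solve $p'=-H^Tp$, with $p$ a positive multiple of $e^{-y/j}\mathbf e_j$ for $y\ge R+\delta$. For a bounded solution of (4.10) we have $(p\cdot a)'=-p\cdot Q$. So $a(0)=0$ implies

$$Q\cdot\int_0^\infty p\,dy=0 .$$

For small $\delta$, the direction of $p(R)$ is close to $\mathbf e_j$. On $[0,R]$ we have $p(y)=T_0^{-1}e^{(R-y)\Lambda}T_0\,p(R)$, where $T_0=T(1)$. As $R\to\infty$, the direction of $\int p$ therefore tends to that of

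$$T_0^{-1}\mathbf e_j=\cosh\tau_0\,\mathbf e_j-\sinh\tau_0\,\mathbf e_{-j}.$$

For large $R$, the boundary condition thus implies

$$Q_j=t_jQ_{-j},\qquad t_j\in\mathbb R,\qquad t_j^2>\frac{19}{21}\ge\frac{1-\kappa j}{1+\kappa j}. \tag{4.11}$$

Choose $\sigma_{-j}=\sigma$ and $\sigma_j=-t_j\sigma$ for $j>0$. Then (4.11) gives (4.1), so the mirror is available.

Let $a^\sharp_j(y)=A_j^\sharp(\omega^2y)e^{-ij\omega y}$. For $y\ge R+\delta$ take

$$a=a^\sharp+\sum_{j>0}\big(x_je^{\beta_jy}\mathbf e_j+x_{-j}e^{\hat\beta_{-j}y}\mathbf e_{-j}\big),$$

and continue it to $y=0$ by (4.10). The condition $a(0)=0$ is a square linear system for $x$.

By (4.4), this system converges as $\omega\to0$ to the corresponding system at $\omega=0$, in which $Q_j=x_j/j$ and $Q_{-j}=-A_{-j}(0)/j$. The limit system is invertible. Indeed, in its homogeneous version (4.11) gives $Q=0$, and then $a(0)=0$ gives $a\equiv0$. Its solution has $x_j=-t_jA_{-j}(0)=A_j(0)$ for $j>0$.

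Hence $x_j\to A_j(0)$ for $j>0$, and the $x_{-j}$ stay bounded. By (4.4), the hypotheses of Lemma 4.3 hold on $y\ge y_0$ for a large fixed $y_0$.

The solution is $O(\sigma)$. For small $\sigma$ it lies in $\mathcal U$, and $z_\xi=\xi+O(\sigma^2)$. So the cutoff $\chi$ of Step A exists when $y_0$ is large. Steps A and B produce an anomalous pair. The perturbations are arbitrarily small, so the eigenvalues remain distinct and nonzero. $\square$

### 4.4. Layers of arbitrarily small amplitude

**Proof of Theorem 4.1, part 2).** We perturb the decoupled system

$$f_*(u)=(\xi^2/2,\ 2\vartheta,\ \Lambda\zeta),\qquad U_*(u)=|u|^2/2,\qquad\mathcal U=\{|\xi|<1/20\},$$

which is strictly hyperbolic. Fix $0<\delta\le10^{-3}$. We first construct a perturbation of its potentials, supported in $|z|<3\delta$ and as small as we wish in any given $C^k$ norm, that has an anomalous pair.

**Step 1: An amplifying shock.** Take $g(\xi)=\xi^2/2$ and $\xi(y)=-\delta\tanh(\delta y/2)$, $y\in\mathbb R$. Let $b\ge0$ be a small, nonzero, smooth function supported in $(-\delta/2,\delta/2)$. Set

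$$\rho(\xi)=1-\int_\xi^\delta\frac{b'(x)}{x-1}\,dx,\qquad h=1+\frac b\rho .$$

Then $\rho=1$ for $\xi\ge\delta/2$, while for $\xi\le-\delta/2$,

$$\rho=\rho_-:=1-\int\frac{b(x)}{(x-1)^2}\,dx<1 .$$

Let $H$ and $P$ be obtained from $\Lambda$ and the identity matrix by replacing the entry $j=1$ with $h(\xi)$ and $1/\rho(\xi)$, respectively.

Since $(h\rho)'=\xi\rho'$, smooth inviscid solutions satisfy $\partial_t\rho+\partial_x(h\rho)=0$. Thus $\zeta_1/\rho$ is transported with speed $h$, and $\zeta_1^2/\rho$ is conserved. So $U$ in (4.8) is an entropy.

As $b\to0$, the potentials converge smoothly on $|z|\le3\delta$ to those of $(f_*,U_*)$. The differences vanish with their gradients on $z_\zeta=0$. We cut these differences off between $|z|=2\delta$ and $|z|=3\delta$.

**Step 2: Two mirrors.** Take $\sigma_j=\sigma$ for $j\ne1$ and $\sigma_1=\sigma\rho_-^{1/4}$, with $\sigma/\delta$ small. On the right of the shock $w=P(-\delta)$, and

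$$\sum_jw_j\sigma_j^2/j=\sigma^2(\rho_-^{-1/2}-1)>0 .$$

On the left, the weights equal $1$. There we use the symmetry $(y,j)\mapsto(-y,-j)$, which changes the signs of $r$ and $\psi$. Condition (4.1) becomes

$$\sum_j\sigma_{-j}^2/j=\sigma^2(1-\rho_-^{1/2})>0 .$$

So a mirror is available on each side. We choose $\alpha$ and $d$ suitable for both.

The two amplitude functions agree near $Y=0$. They define one function $A$ on $\mathbb R$ that decays at both ends. Let $r$ be the sum of the two forcing terms, and $A^\sharp$ the sum of the corresponding solutions. By (4.4), $A^\sharp\to A$ uniformly with all derivatives. Define $a^\sharp$ from $A^\sharp$ as before.

**Step 3: The boundary condition.** Place the boundary at $y=-X$, where $X=Y_0/\omega^2$, $Y_0>3\ell$ and $|A(-Y_0)|<d/2$. For $j\ne1$ set

$$a_j=a_j^\sharp-a_j^\sharp(-X)e^{\hat\beta_j(y+X)}\quad(j<0),\qquad a_j=a_j^\sharp-a_j^\sharp(-X)e^{\beta_j(y+X)}\quad(j>1).$$

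Note that $a_j^\sharp(-X)\to0$ for $j>0$.

For $j=1$, choose $R$ with $|\xi(y)|\ge\delta/2$ for $|y|\ge R$, and take

$$a_1=a_1^\sharp+x_1e^{\beta_1y}\quad(y\ge R),\qquad a_1=a_1^\sharp+x_2e^{\hat\beta_1y}+x_3e^{\beta_1(y+X)}\quad(y\le-R).$$

The condition $a_1(-X)=0$ and the matching across $[-R,R]$ by (4.10) give three linear equations. Up to $o(1)$, this system is triangular with an invertible diagonal. The boundary condition gives $x_3=o(1)$. The conservation of $Q$ at $\omega=0$ then gives $x_1=o(1)$. The matching of $a$ gives $x_2=O(1)$.

We obtain a solution of (4.9) of size $O(\sigma)$. For large $y_0$ it satisfies the hypotheses of Lemma 4.3 on $y\ge y_0$ and, after reflection, on $-X\le y\le-y_0$. Apply Step A near $\xi=-\delta$ and near $\xi=\delta$, with all supports inside $|z|<2\delta$. Then apply Step B, and translate $y$ by $X$.

The resulting anomalous pair is $u_B=(\xi(-X),0,0)$, $u_0=(-\delta,0,0)$. The flux near $u_0$ is $f_*$. Hence $\lambda(u_0)=\delta$, $|u_0-u_B|<2\delta$, and $|v|<2\delta$.

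**Step 4: One system for all scales.** Take $\delta_n=10^{-n-2}$, $n\ge1$, and translate the $n$-th perturbation by $10\delta_n$ in the $\vartheta$ direction. This translation is a symmetry of the decoupled system, and the translated supports lie in disjoint balls.

Choose the $n$-th perturbation with $C^{n+3}$ norm at most $2^{-n}\eta_0$. The sum is smooth and flat at $u_*=0$. For small $\eta_0$, the resulting system is strictly hyperbolic, its entropy is strictly convex, and the field close to $\xi$ is genuinely nonlinear.

Each periodic solution remains inside its own ball, so it solves the full system. The argument of Step B applies with $\vartheta-10\delta_n$ in place of $\vartheta$, since the hyperplane $\vartheta=10\delta_n$ meets only the $n$-th ball. All the pairs therefore remain anomalous. $\square$

## 5. Concluding Remarks

For general systems under an $L^\infty$ bound, Theorems 3.1 and 4.1 determine, up to the constant $c_0$, the size of the jump $u_0-u_B$ for which the boundary layer equation is valid. Beyond this range the inequalities of Theorem 2.1 remain true, but time-dependent layers can produce additional boundary values.

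Several questions are not settled here. We have not tried to minimize the dimension in Theorem 4.1. Its small-amplitude example uses waves traveling in both directions in addition to the slow field. It says nothing about systems of two equations, about a vanishing extremal speed, or about systems whose fields are all genuinely nonlinear or linearly degenerate. For such systems, (1.4) may still hold beyond (1.6), up to a shock of speed zero. Degenerate viscosity matrices and difference schemes also require a separate analysis.
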